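# A uniform low-x solution of the next-to-leading order DGLAP equations, and the necessity of Regge behaviour

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled singlet and gluon DGLAP equations are solved in next-to-leading order (NLO) at low x for inputs behaving as $x^{-\lambda}$. No relation between gluon and singlet is assumed, and the two-loop coupling is kept exact. One formula covers every real $\lambda$, with an error of order $\ln^{-3/2}(1/x)$ that is uniform across the transition from Regge behaviour to double asymptotic scaling. It gives the deuteron and proton structure functions and determines the gluon-to-singlet ratio. A converse is also proved, in NLO and beyond: the $x$ and $Q^2$ dependences separate as $x\to0$, on any interval of $Q^2$, if and only if the input has Regge behaviour with $\lambda>0$.

## 1 Introduction

Analytical solutions of the Dokshitzer-Gribov-Lipatov-Altarelli-Parisi (DGLAP) equations show how the rise of structure functions at low x depends on the input. Jamil and Sarma [1] obtained such a solution in NLO from three assumptions: a factorized Regge form $T(t)x^{-\lambda}$, a fitted relation $G=K(x)F_2^S$, and the replacement of $(\alpha_s/2\pi)^2$ by $T_0\,\alpha_s/2\pi$. They left the determination of $K$ in NLO open. Related work at the next order still assumes such a relation [2].

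More is known in two separate regimes. A power $x^{-\lambda}$ with $\lambda>0$ survives evolution, and its coefficient evolves with the anomalous dimensions at $\lambda$ [3-5]. A soft input gives double asymptotic scaling (DAS) [6, 7]. Forte and Ball [8] compared the two regimes and linearized the two-loop terms. The generalized DAS solution [9] exponentiates those terms to first order in the coupling. Recent treatments of the singlet evolution matrix [10, 11] work in moment space. We know of no NLO formula in x-space with a proved error that holds across both regimes, and of no proof that Regge behaviour is necessary for factorization.

We supply both, in Theorems 1 and 2. Section 2 contains the theory, section 3 the results and discussion, and section 4 the conclusions.

## 2 Theory

### 2.1 Evolution equations

Let $L=\ln(1/x)$, $t=\ln(Q^2/\Lambda^2)$, $a=\alpha_s/2\pi$ and $\tau=\int_{t_0}^t a\,dt$. We use the $\overline{\rm MS}$ scheme with a fixed number of flavours, $3\le n_f\le6$. The coupling obeys $da/d\tau=-a\beta(a)$ with $\beta$ a polynomial. In NLO, $\beta=b_0+b_1a$, where $b_0=(33-2n_f)/6$ and $b_1=(153-19n_f)/6$.

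Let $F=(\Sigma,G)^T$ contain the singlet and gluon momentum densities, and let $F_0$ be the input at $t_0$. With $z=e^{-y}$, the equations in $\mathrm{N}^n\mathrm{LO}$ are

$$\frac{\partial F}{\partial\tau}=\mathcal P*F\equiv\int_0^L\mathcal P(y,a)F(L-y,t)\,dy,\qquad \mathcal P=z\sum_{k=0}^n a^kP_k(z).\tag{1}$$

The splitting functions [12, 13] have the form

$$\mathcal P=A\,\mathcal D(y)+B\,\delta(y)+p(y)+k(y),\tag{2}$$

with every term polynomial in $a$. Here $A$ is diagonal, and $\mathcal D=[e^{-y}/y]_+$ has Laplace transform $-\ln(1+\omega)$. The matrix $p$ is a polynomial in $y$ and collects the terms $\ln^jz/z$ of the splitting functions. The remainder satisfies $\int e^{sy}|k|\,dy<\infty$ for $s<1$. We assume that $\beta$ and the diagonal entries of $A$ are positive, as they always are in NLO.

Let $\gamma(\omega,a)=\sum a^k\gamma_k(\omega)$ be the Laplace transform of $\mathcal P$. It is analytic for $\mathrm{Re}\,\omega>-1$, $\omega\neq0$. Define the $2\times2$ matrix $E$ by

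$$\frac{dE(\omega,t)}{d\tau}=\gamma(\omega,a)E(\omega,t),\qquad E(\omega,t_0)=1.\tag{3}$$

Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

**Lemma 1.** *For $t>t_0$, $E$ is the Laplace transform of a function $\mathcal E_t(y)$, and $F=\mathcal E_t*F_0$. For every $s>0$, $\int e^{-sy}|\mathcal E_t|\,dy$ is bounded on bounded intervals of $t$. As $t\to t_0$, $\mathcal E_t\to\delta$ weakly. For each $\delta>0$, $E$ is bounded in the region $\mathrm{Re}\,\omega\ge-\frac12$, $|\omega|\ge\delta$.*

*Proof.* The term $A\mathcal D$ alone generates the probability densities $y^{\alpha-1}e^{-y}/\Gamma(\alpha)$, with $\alpha=\int A_{ii}\,d\tau$. The rest of (2) is a finite measure in the norm $\int e^{-sy}|\cdot|$. The $j$-th term of the Dyson series in this remainder therefore has norm at most $(C\tau)^j/j!$. Each term has a density, because it contains a gamma density as a convolution factor. This proves the statements about $\mathcal E_t$.

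In the stated region, $\gamma=-A\ln(1+\omega)+O(1)$. Its Hermitian part is bounded above, so $E$ is bounded by Gronwall's inequality. ∎

### 2.2 The NLO evolution matrix near ω = 0

In sections 2.2 to 2.4 we take $n=1$ and $\alpha_s(t_0)\le1$, and $t$ ranges over a compact subset of $(t_0,\infty)$. Then $\gamma=M(a)/\omega+O(1)$ near $\omega=0$, where [8, 12]

$$M=\begin{pmatrix}\frac{80}{27}n_fa&\frac{20}{3}n_fa\\[2pt] \frac83+\left(4-\frac{80}{27}n_f\right)a&6-\frac{61}{9}n_fa\end{pmatrix}.$$

The off-diagonal entries are positive, and

$$\mathrm{tr}\,M=6-\tfrac{103}{27}n_fa>0,\qquad \det M=-\tfrac{80}{243}n_f(81+n_f)a^2<0.$$

Hence the eigenvalues

$$\mu_\pm=\tfrac12\Big[\mathrm{tr}\,M\pm\sqrt{(\mathrm{tr}\,M)^2-4\det M}\Big]$$

satisfy $-\mu_+<\mu_-<0$. The left and right eigenvectors of $\mu_+$ are positive, and the right one is $(1,K_\infty)^T$. We shall need

$$K_\infty(a)=\frac{3\mu_+(a)}{20n_fa}-\frac49,\qquad S(t)=\int_{a(t)}^{a(t_0)}\frac{\mu_+(a')\,da'}{a'(b_0+b_1a')}.\tag{4}$$

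Define $S_-$ in the same way from $\mu_-$, so that $-S<S_-<0$.

**Lemma 2.** *(i) For $0<|\omega|\le\frac12$,*
$$|E|\le C\exp\max\{S\,\mathrm{Re}\,\omega^{-1},\ S_-\mathrm{Re}\,\omega^{-1}\}.$$
*(ii) In the sector $|\arg\omega|\le\pi/4$, $0<|\omega|\le1$, the matrix $e^{-S/\omega}E$ and its first two derivatives are bounded. Its limit at $\omega=0$ is a matrix $R$ whose columns are positive multiples of $(1,K_\infty(a(t)))^T$.*

*Proof.* Pass to the eigenbasis of $M(a)$, which depends smoothly on $\tau$. Equation (3) becomes $W'=(D/\omega+O(1))W$ with $D=\mathrm{diag}(\mu_+,\mu_-)$. Gronwall's inequality gives (i).

A further change of basis $1+\omega^jX_j(\tau)$ adds $[D,X_j]$ to the coefficient of $\omega^{j-1}$ and leaves the lower coefficients unchanged. Since $\mu_+\ne\mu_-$, we can remove the off-diagonal parts for $j=1$ and then $j=2$. This gives
$$W'=\big(D/\omega+D_0+\omega D_1+O(\omega^2)\big)W$$
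with $D_0,D_1$ real and diagonal.

For $|\arg\omega|\le\pi/3$, Duhamel's formula shows that the last term changes $W$ by $O(|\omega^2e^{S/\omega}|)$. The second diagonal solution is smaller than the first by a factor $O(e^{-(S-S_-)/(2|\omega|)})$. Hence
$$e^{-S/\omega}E=R+R_1\omega+O(|\omega|^2).$$
Here $R$ is the product of the positive number $\exp\int(D_0)_{11}d\tau$, the right eigenvector at $t$ and the left eigenvector at $t_0$. Cauchy's estimate for the remainder, on discs of radius proportional to $|\omega|$, bounds the derivatives in the smaller sector. ∎

### 2.3 Singlet and gluon distributions

We consider inputs with

$$\int_0^1x^{\omega-1}F_0\,dx=\frac{h(\omega)}{\omega-\lambda},\qquad |h(\omega)|\le C_0(1+|\omega|)^{-\zeta},\tag{5}$$

where $h$ is analytic and obeys the bound for $\mathrm{Re}\,\omega\ge\lambda-\eta$, and $\eta,\zeta>0$. This includes the usual forms $x^{-\lambda}(1-x)^\zeta$ times a polynomial in $\sqrt x$. Terms with different intercepts can be added by linearity.

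Put $J(y)=\sqrt{S/y}\,I_1(2\sqrt{Sy})$. The inverse Laplace transform of $e^{S/\omega}/(\omega-\lambda)$ is

$$\Phi=\sum_{j\ge0}\Big(\lambda\sqrt{L/S}\Big)^jI_j(2\sqrt{SL})=e^{\lambda L}+\int_0^Le^{\lambda s}J(L-s)\,ds .\tag{6}$$

Its local slope is

$$\nu(x,t)=\frac{\partial\ln\Phi}{\partial L}=\lambda+\frac{J(L)}{\Phi}.$$

Finally, let $g(\omega,t)=e^{-S/\omega}E(\omega,t)h(\omega)$.

**Theorem 1.** *As $x\to0$, the exact NLO solution satisfies*

$$F(x,t)=\Phi\,\big[\,g(\nu,t)+O(L^{-3/2})\,\big].\tag{7}$$

*The estimate is uniform for $\lambda$ in any bounded real interval, for $t$ in compact subsets of $(t_0,\infty)$, and for inputs with given $C_0,\eta,\zeta$.*

We first estimate the slope. Write

$$d=L^{-3/4},\quad r=\sqrt{S/L},\quad \sigma=\sqrt{SL},\quad m=\frac{J'(L)}{J(L)},\quad u=\frac{J(L)}{\Phi},\quad\Delta=m-\lambda .$$

The standard Bessel asymptotics give $J(L)\asymp d\,e^{2\sigma}$ and $m=r+O(1/L)$. Also $\nu-m=u-\Delta$.

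**Lemma 3.** *For large $L$, uniformly in bounded $\lambda$,*

$$u\le C(|\Delta|+d),\qquad u\,|u-\Delta|\le Cd^2,\qquad \nu=\max(\lambda,r)+O(d).$$

*Moreover $u\le Cd$ when $\Delta\le d$.*

*Proof.* The product formula for $I_1$ gives $J(y)=S\prod_k(1+y/y_k)$ with $y_k\asymp k^2$. Thus $m(y)=J'(y)/J(y)=\sum(y+y_k)^{-1}$ is bounded and decreasing, and $|m'(y)|\le Cy^{-3/2}$. Therefore

$$e^{-ms-Cd^2s^2}\le \frac{J(L-s)}{J(L)}\le e^{-ms},$$

where the lower bound holds for $0\le s\le L/2$ and the upper bound for $0\le s\le L$. By (6),
$$\frac1u\ge\int_0^{L/2}e^{-\Delta s-Cd^2s^2}ds .$$

The range $s\le1/(|\Delta|+d)$ gives the first inequality. For $\Delta\le0$, the range $1/d\le s\le2/d$ gives $u\le Cd\,e^{-|\Delta|/d}$. These two bounds prove all the claims when $\Delta\le d$, since $\nu=\lambda+u$.

For $\Delta\ge d$, integrate the derivative of $e^{\lambda(L-y)}J(y)$ over $[0,L]$:

$$J(L)-\Delta\Phi=(S-\Delta)e^{\lambda L}+\int_0^Le^{\lambda s}\,[m(L-s)-m]\,J(L-s)\,ds .$$

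The part $s\le L/2$ of the integral is at most $CJ(L)d^2/\Delta^2$. The other terms are $O(J(L)Le^{-\Delta L/2})$, which is smaller because $\Delta L\ge L^{1/4}$. Hence
$$|u-\Delta|\le Cu\,d^2/\Delta^2\le Cd^2/\Delta,$$
and the claims follow. ∎

*Proof of Theorem 1.* By Lemma 1 and (5),

$$F=\frac1{2\pi i}\int e^{\omega L+S/\omega}\,\frac{g(\omega)}{\omega-\lambda}\,d\omega$$

along a vertical line to the right of $0$ and $\lambda$. The integral converges absolutely. Put $\delta=\min(\eta,1)/4$.

If $\lambda\ge2\delta$, move the line to $\mathrm{Re}\,\omega=\lambda-\delta$. This gives
$$F=e^{\lambda L}[E(\lambda,t)h(\lambda)+O(e^{-\delta L})].$$
By (6), $\Phi=e^{\lambda L+S/\lambda}[1+O(e^{-\delta L})]$ and $\nu=\lambda+O(e^{-\delta L})$. So (7) holds.

Now let $\lambda<2\delta$. Choose $\rho=r$ if $\big||\lambda|-r\big|\ge d$, and $\rho=r+2d$ otherwise. Then $|\omega-\lambda|\ge d$ on the circle $|\omega|=\rho$.

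Move the line to $\mathrm{Re}\,\omega=-\delta$ or $-2\delta$, whichever is farther from $\lambda$. The new line contributes $O(1)$. We are left with the circle and, possibly, a residue at $\lambda$ outside it. For $\lambda<-\rho$ this residue is $O(e^{-|\lambda|L+S/|\lambda|})=O(1)$, by Lemma 2(i).

The functions $\Phi$ and $\partial_L\Phi$ have the same representation, with $g$ replaced by $1$ and by $\omega$. Put
$$\Theta(\omega)=g(\omega)-g(\nu)-g'(\nu)(\omega-\nu).$$
Because $\partial_L\Phi=\nu\Phi$, the linear term integrates to zero, and

$$F-g(\nu)\Phi=\frac1{2\pi i}\oint_{|\omega|=\rho}\frac{e^{\omega L+S/\omega}\,\Theta(\omega)}{\omega-\lambda}\,d\omega+\mathbf 1_{\lambda>\rho}\,e^{\lambda L+S/\lambda}\,\Theta(\lambda)+O(1).\tag{8}$$

Lemma 3 shows that $0<\nu\le3\delta$ for large $L$. By Lemma 2(ii), $|\Theta|\le C|\omega-\nu|^2$ for $|\arg\omega|\le\pi/4$, $|\omega|\le3\delta$. On the circle $\omega=\rho e^{i\theta}$ we have $\rho L+S/\rho=2\sigma+O(1)$. We bound three contributions.

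*The arc $|\theta|\le\pi/4$.* Here
$$|e^{\omega L+S/\omega}|\le Ce^{2\sigma-\kappa\sigma\theta^2},\qquad |\omega-\lambda|\ge\kappa(|\Delta|+d),$$
and $|\omega-\nu|^2\le C[r^2\theta^2+d^2+(u-\Delta)^2]$. Since $r/\sqrt\sigma\asymp d$, the arc contributes at most

$$CJ(L)\,\frac{d^2+(u-\Delta)^2}{|\Delta|+d}=C\Phi\,\frac{u\,[d^2+(u-\Delta)^2]}{|\Delta|+d}\le C\Phi d^2 .$$

The last step is Lemma 3.

*The rest of the circle.* By Lemma 2(i), both $e^{\omega L}E$ and $e^{\omega L+S/\omega}$ are $O(e^{\sqrt2\sigma})$ there. For $\cos\theta<0$ this uses $|S_-|<S$ and $\rho\ge r$. The contribution is $O(e^{\sqrt2\sigma}/d)$. This and the $O(1)$ term in (8) are negligible, since $\Phi\ge\kappa J(L)$.

*The residue.* If $\lambda>\rho$, then $\Delta\le d$, so $u\le Cd$ and $|\Theta(\lambda)|\le Cu^2\le Cd^2$. The contour representation of $\Phi$ gives
$$e^{\lambda L+S/\lambda}\le\Phi+CJ(L)/d\le C\Phi .$$

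Thus (8) is $O(\Phi d^2)=O(\Phi L^{-3/2})$. ∎

### 2.4 Non-singlet, deuteron and proton structure functions

The moments of the NLO coefficient functions form a row vector $\mathcal C(\omega,a)$. It is analytic for $\mathrm{Re}\,\omega>-1$ and grows at most like $\ln^2|\omega|$. The proof above therefore applies with $g$ replaced by $\mathcal Cg$, and gives $F_2^S$.

In the non-singlet sector $p=0$, so there is no singularity at $\omega=0$. For an input (5) with $\lambda_{NS}>-1$, a shift of the contour gives

$$F_2^{NS}=x^{-\lambda_{NS}}\Big[\mathcal C_{NS}\,h_{NS}\Big(\frac{a_0}{a}\Big)^{\gamma_0/b_0}\Big(\frac{b_0+b_1a_0}{b_0+b_1a}\Big)^{\gamma_1/b_1-\gamma_0/b_0}+O(x^\delta)\Big]$$

for some $\delta>0$. Here $a_0=a(t_0)$, and all moments are non-singlet moments at $\omega=\lambda_{NS}$.

For $\lambda_{NS}\le0$, which includes reggeon exchange, this term is bounded. The proton and per-nucleon deuteron structure functions are then

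$$F_2^{p,d}(x,t)=\langle e^2\rangle\,\Phi\,\big[\,\mathcal C(\nu,a)\,g(\nu,t)+O(L^{-3/2})\,\big],\tag{9}$$

with $\langle e^2\rangle=5/18$ for four flavours. Equation (9) gives both the t-evolution and the x-evolution. It replaces equations (14)-(17) of [1].

### 2.5 Necessity of Regge behaviour

We return to any order $n$ with kernels of the form (2). We need one further property:

**(N)** *In one row of $p(y)$, the two entries have the same degree and their leading coefficients have the same sign.*

It holds in the gluon row in leading order (LO). It holds in the quark row in NLO and NNLO [12, 13], where the leading coefficients are proportional to $(C_F,C_A)$. The same proportionality holds at higher orders [14], so (N) holds whenever the leading quark coefficient is non-zero.

**Theorem 2.** *Assume (2) and (N). Let $F_0$ be non-negative and locally bounded, and let $t_1>t_0$. The following are equivalent.*

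*(a) There are a positive function $\varphi$ and a continuous vector $c(t)$, with $c_0=c(t_0)\ne0$, such that $F(L,t)/\varphi(L)\to c(t)$ as $L\to\infty$, uniformly on $[t_0,t_1]$.*

*(b) $F_0=\varphi(L)[c_0+o(1)]$ with $c_0\neq0$, where $\varphi>0$ and, for some $\lambda>0$, $\varphi(L+y)/\varphi(L)\to e^{\lambda y}$ for every $y$.*

*In that case $c(t)=E(\lambda,t)c_0$.*

Condition (b) says that the input is $x^{-\lambda}$ times a slowly varying factor, such as a power of $\ln(1/x)$.

For a scalar convolution, converses of this type are due to Drasin and Shea and to Jordan [15]. Their theorems assume conditions on the growth of the function and on the transform of the kernel. We follow the strategy of passing to a limit of translates, but derive the required conditions from the QCD kernels. The first of them is a uniqueness statement.

**Lemma 4.** *Let $\lambda>0$ and $c(t)=E(\lambda,t)c_0$, with $c_0\ne0$ real. None of the following can hold on an interval of $t$:*

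1. *$E(\lambda',t)c_0=c(t)$ with $\lambda'>0$, $\lambda'\ne\lambda$;*
2. *$E(\lambda+is,t)c_0=c(t)$ with real $s\ne0$;*
3. *$\partial_\lambda E(\lambda,t)c_0=0$.*

*Proof.* Differentiate in $\tau$, and take the real part in case 2. In each case $H(a)c(t)=0$, where
$$H(a)=\sum_k a^k\int_0^1w(z)P_k(z)\,dz .$$
The weight $w$ is $|z^\lambda-z^{\lambda'}|$, $z^\lambda[1-\cos(s\ln z)]$ or $z^\lambda|\ln z|$, respectively. It is positive almost everywhere and vanishes at $z=1$, so the endpoint terms drop out.

The gluon row shows that, on a subinterval, $c$ is parallel to the polynomial vector $v(a)=(H_{gg},-H_{gq})^T$. Since $dc/d\tau=\gamma(\lambda,a)c$,

$$\det\big(v,\ \gamma(\lambda,a)v+a\beta(a)v'\big)=0 .$$

This is a polynomial identity in $a$, so it holds at $a=0$. Thus $(1,-\xi)^T$, with $\xi=H_{gq}(0)/H_{gg}(0)>0$, is an eigenvector of $\gamma_0(\lambda)$. In terms of LO quantities this means

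$$V(\xi)\equiv\gamma_{qg}\,\xi^2+(\gamma_{gg}-\gamma_{qq})\,\xi-\gamma_{gq}=0 .\tag{10}$$

Put $\xi_0=C_F/C_A=4/9$ and $q(z)=3z+2z^3/(1-z)$. For $0<z<1$ and $n_f\ge3$, the LO kernels satisfy

$$\xi_0P_{gg}-P_{gq}=C_F\,q>0,\qquad P_{qq}-\xi_0P_{qg}\le C_F\,q .$$

The first relation gives $\xi<\xi_0$. Together they give

$$\frac{\partial V(\xi_0)}{\partial\lambda}\le-(1-\xi_0)C_F\int_0^1z^\lambda|\ln z|\,q(z)\,dz<0 .$$

As $\lambda\to0$, up to terms that vanish,
$$\gamma_{qq}=0,\quad \gamma_{qg}=\tfrac23n_f,\quad \gamma_{gq}=\tfrac{8}{3\lambda}-2,\quad \gamma_{gg}=\tfrac6\lambda-\tfrac{11}2-\tfrac13n_f .$$
Hence $V(\xi_0)\to-\frac49-\frac4{243}n_f$, and so $V(\xi_0)<0$ for all $\lambda>0$. Since $V$ is convex and $V(0)<0$, it has no zero in $(0,\xi_0)$. This contradicts (10). ∎

*Proof of Theorem 2.* We may take $\varphi=|F_0|/|c_0|$ for large $L$, and $\varphi=1$ on the remaining bounded interval.

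Assume (b). Potter's bound [16] gives $|F_0(L-y)|\le C\varphi(L)e^{-\lambda y/2}$ for large $L$ and $0\le y\le L$. Also $F_0(L-y)/\varphi(L)\to e^{-\lambda y}c_0$, locally uniformly in $y$ [16]. Lemma 1 now gives (a), with $c=E(\lambda,t)c_0$.

Assume (a). Then $|F(L,t)|\le C\varphi(L)$ for all $L$ and all $t\in[t_0,t_1]$. Put

$$U(L)=1+\int_0^L\varphi,\qquad \psi(L)=\int_0^Le^{-y/2}\varphi(L-y)\,dy .$$

*Step 1: $U$ grows at least exponentially.* Convolve (1) with a smooth probability density supported in $[0,1]$, and integrate from $t_0$ to some $t'$. By (2), the smoothed kernel is $\tilde p(y)+O(e^{-y/2})$, where $\tilde p$ is a polynomial with the same leading coefficients as $p$. Hence

$$\Big|\int_0^{\tau(t')}(\tilde p*F)(L)\,d\tau\Big|\le C\psi(L).\tag{11}$$

Take the row given by (N), of degree $l$. Change its sign if necessary so that its leading coefficients are positive. Since $c_0\ge0$ and $c_0\neq0$, we can choose $t'$ near $t_0$, and $Y$ and $L_0$ large, so that the integrand of the convolution is at least $\kappa\varphi(L-y)$ for $Y\le y\le L-L_0$.

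The range $y\le Y$ contributes $O(\psi)$. The range $y\ge L-L_0$ contributes $L^l[\Gamma+O(1/L)]$, where $\Gamma$ is a combination of the integrals $\int_0^{L_0}F_j\,dL$ with positive weights. Because $F_0\ge0$ and $\mathcal E_t\to\delta$, we have $\Gamma>0$ after decreasing $t'$ if necessary.

So (11) gives $\int_{L_0}^{L-Y}\varphi\le C\psi(L)$. It follows that $U\le C_1\psi$ for large $L$, with some $C_1>1$. On the other hand,
$$\psi(L)\le U(L)-(1-e^{-s/2})\,U(L-s).$$
For a large fixed $s$ these inequalities give $U(L-s)\le\vartheta U(L)$ with $\vartheta<1$. Iterating, we find $\varepsilon>0$ such that

$$U(L-y)\le Ce^{-\varepsilon y}U(L),\qquad0\le y\le L.\tag{12}$$

*Step 2: $\varphi\le CU$.* Fix $t_*>t_0$ with $c(t_*)\ne0$. Then $\varphi\le C|\mathcal E_{t_*}|*\varphi$ for large $L$.

Write $|\mathcal E_{t_*}|=e_1+e_2$ with $e_2=\min(|\mathcal E_{t_*}|,Ne^{\varepsilon y/2})$. By Lemma 1, $\int e^{-\varepsilon y}e_1\,dy\to0$ as $N\to\infty$. Summing over unit intervals and using (12) gives $e_2*\varphi\le C_NU$.

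Let $Z(L)=\sup_{[0,L]}\varphi/U$, which is finite. For large $N$, (12) now gives $\varphi(L)/U(L)\le\frac12Z(L)+C$ for all large $L$. Hence $Z$ is bounded. Since $U'=\varphi$, we also have $U(L+y)\le e^{\varepsilon'y}U(L)$ for $y\geq0$ and some $\varepsilon'\ge\varepsilon$.

*Step 3: limits of translates.* Let $L_k\to\infty$ and $f_k(y)=\varphi(L_k+y)/U(L_k)$, extended by zero for $y<-L_k$. Steps 1 and 2 give
$$0\le f_k\le C\max(e^{\varepsilon y},e^{\varepsilon'y}).$$
A subsequence converges weak-* on bounded intervals to some $f\ge0$, and $\int_{-\infty}^0f=1$.

Since $\mathcal E_t$ has a density, $F(L_k+y,t)/U(L_k)\to(\mathcal E_t*f)(y)\,c_0$ for each $y$. The convolution now extends over the whole line. Using (a) at $t_*$, we see that $f_k\to f$ pointwise, with $f$ continuous. Using (a) at general $t$,

$$(\mathcal E_t*f)\,c_0=c(t)f,\qquad t_0<t\le t_1.\tag{13}$$

*Step 4: $f$ is a single exponential.* One component of (13) at $t_*$ reads $f=e*f$, where the scalar kernel $e$ satisfies $\int e^{-sy}|e|\,dy<\infty$ for all $s>0$. We use the classical argument for such equations [17].

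Split $f=f_++f_-$ at $y=0$, and put
$$j=f_+-e*f_+=e*f_--f_- .$$
The first form vanishes for $y<0$. The second is $O(e^{sy})$ for $y\geq0$ and every $s>0$. So the transform $\hat j$ is analytic for $\mathrm{Re}\,\omega>0$.

The function $\hat j/(1-\hat e)$ equals $\hat f_+$ for $\mathrm{Re}\,\omega>\varepsilon'$ and $-\hat f_-$ for $0<\mathrm{Re}\,\omega<\varepsilon$. By the Riemann-Lebesgue lemma, it has finitely many poles between two vertical lines chosen in these regions, and it tends to zero at infinity there. Plancherel inversion and the residue theorem give a finite sum
$$f=\sum Q_i(y)e^{\omega_iy},$$
with non-zero polynomials $Q_i$ and $\mathrm{Re}\,\omega_i>0$.

Substitution in (13) gives $E(\omega_i,t)c_0=c(t)$ for each $i$. It also gives $\partial_\omega E(\omega_i,t)c_0=0$ if $Q_i$ is not constant.

Since $f\ge0$, the largest and the smallest of the $\mathrm{Re}\,\omega_i$ are attained by real exponents. Otherwise the dominant part of $f$ at $+\infty$ or $-\infty$ would be proportional to a non-zero trigonometric sum of mean zero, which takes negative values arbitrarily far out.

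Case 1 of Lemma 4 shows that these two real exponents coincide. Cases 2 and 3 then exclude all other terms. Hence $f=\lambda e^{\lambda y}$. By case 1 again, $\lambda$ is fixed by $c(t)$ and does not depend on the subsequence. Therefore $\varphi(L+y)/\varphi(L)\to e^{\lambda y}$, which is (b). ∎

## 3 Results and discussion

**The ratio K.** Wherever the singlet component of $g$ is bounded away from zero, Theorem 1 gives

$$\frac{G(x,t)}{\Sigma(x,t)}=\mathcal K(\nu(x,t),t)+O(L^{-3/2}).\tag{14}$$

Here $\mathcal K(\omega,t)$ is the ratio of the components of $E(\omega,t)h(\omega)$. At fixed $\omega$ it obeys

$$\frac{d\mathcal K}{d\tau}=\gamma_{gq}+(\gamma_{gg}-\gamma_{qq})\,\mathcal K-\gamma_{qg}\,\mathcal K^2 .\tag{15}$$

Thus the function fitted in [1] is fixed by the input, and to this accuracy it depends on $x$ only through $\nu$. Evaluating anomalous dimensions at the slope is an idea already used by Kotikov [4]. Theorem 1 identifies a slope for which the error is of second order, and bounds that error for every $\lambda$.

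**Hard input.** For fixed $\lambda>0$ we recover the known result $F\simeq x^{-\lambda}E(\lambda,t)h(\lambda)$ [3-5], with a power-suppressed error. The exponent $P(x)$ of [1] corresponds, as $x\to0$, to the quark row of (3) with $\mathcal K$ frozen and with $a$ replaced by $T_0$ in the NLO term. By (15), $\mathcal K$ is independent of $t$ only if $(1,\mathcal K)^T$ is a common eigenvector of $\gamma_0(\lambda)$ and $\gamma_1(\lambda)$.

**Soft input.** Let $\lambda\le0$ be fixed and let the input be non-negative, with $h(0)\ne0$. Then $\nu=O(L^{-1/2})$, and Lemma 2 gives

$$F=\Phi\,[R\,h(0)+O(L^{-1/2})],\qquad \frac G\Sigma=K_\infty(a)+O(L^{-1/2}).$$

Here $\Phi=I_0(2\sqrt{SL})$ for $\lambda=0$, and $\Phi\sim J(L)/|\lambda|$ for $\lambda<0$. The limit $K_\infty$ in (4) depends on neither the input nor the starting scale. Its leading term, $9\pi/(5n_f\alpha_s)$, is implicit in [9]. Equation (4) is its exact value for the NLO equations. Since it varies with $t$, no relation $G=K(x)\Sigma$ can hold for such inputs.

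The generalized DAS solution [9] uses, in place of $S$,

$$S'=\frac6{b_0}\ln\frac{a_0}a-\frac1{b_0}\Big(\frac{103}{27}n_f+\frac{6b_1}{b_0}\Big)(a_0-a).$$

This results from replacing $\mu_+/(b_0+b_1a)$ in (4) by its tangent at $a=0$. We have $\mu_+>\mathrm{tr}\,M$, and $\mathrm{tr}\,M/(b_0+b_1a)$ is convex with the same tangent. Hence $S>S'$.

The difference is formally of higher order in $\alpha_s$. Nevertheless, for $S'>0$, the logarithm of the ratio of the exact NLO solution to that approximation grows like $2(\sqrt S-\sqrt{S'})\sqrt L$. In (7) the relative error tends to zero.

**The transition.** The slope changes from $\sqrt{S/L}$ to $\lambda$ near $L=S/\lambda^2$, which extends the LO criterion of [8] to NLO. Neither the Regge form nor the DAS form is accurate there. Equation (7) remains valid, because $\lambda$ may vary with $x$ in a uniform estimate.

**The range of the Regge method.** Theorem 2 shows that the factorized form used in [1] cannot be extended to other inputs. If the singlet and gluon factorize asymptotically on any interval of scales, however short, then the input is a positive power of $1/x$ up to a slowly varying factor. The $Q^2$ dependence is then necessarily given by (3). No smoothness, monotonicity or growth condition on the input is assumed.

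## 4 Conclusions

We have solved the NLO DGLAP equations at low x without the function $K(x)$ and without the parameter $T_0$. Equations (7), (9) and (14) give the parton densities, the structure functions and the gluon-to-singlet ratio for every intercept, with a uniform error of order $\ln^{-3/2}(1/x)$. We have also shown that Regge behaviour with $\lambda>0$ is necessary and sufficient for asymptotic factorization. This holds through NNLO, and at every higher order whose kernels satisfy (2) and (N).

These are statements about fixed-order evolution with a fixed number of flavours. They do not include low-x resummation. We have not evaluated the constants in the error terms or fitted data.
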